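# Cardinals can determine the power set in the presence of supercompact cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every model of ZFC has a class-generic extension in which the power set operation is $\Sigma_1$-definable from the class of cardinals, and in which all supercompact and extendible cardinals are preserved. This answers a question of Väänänen from 1982. The best previous result reached two Woodin cardinals. Given a proper class of inaccessibles, the extension can be chosen to have no proper inner model with the same cardinals. We also show that the definability statement is $\Pi_2$-conservative over ZFC.

## 1. Introduction

Let $\mathrm{Card}$ be the class of infinite cardinals. A transitive set or class $M\models\mathrm{ZFC}$ is *cardinal-correct* if $\mathrm{Card}^M=\mathrm{Card}\cap M$. We study two ways of saying that cardinals determine the power set.

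- **(P)** The relation $y=\mathcal P(x)$ is $\Sigma_1(\mathrm{Card})$, that is, definable without parameters by a $\Sigma_1$ formula of the language $\{\in,\mathrm{Card}\}$.
- **(R)** The only cardinal-correct inner model is $V$.

Statement (P) was introduced by Väänänen [12]. It holds exactly when the logic of Härtig's equicardinality quantifier is $\Delta$-equivalent to second-order logic (see [14, §1]).

### Previous results

Väänänen [13] asked whether (P) is consistent with a supercompact cardinal, relative to a supercompact cardinal.

Väänänen and Welch [14] proved (P) in extender models $L[E]$ that have no inner model with a Woodin cardinal. They also obtained (R) in extender models under smallness hypotheses that exclude Woodin cardinals. They asked how large a cardinal is consistent with (P), and they raised the supercompact question for (R). These are Questions 3 and 4 in the arXiv version of [14].

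The strongest previous result I know is due to Schlutzenberg [10]. From an iterable $M_2^\#$ he obtains a model of (P) with two Woodin cardinals. He asks whether (P) is consistent with two Woodin cardinals and a measurable above them.

### New results

Say that a forcing *preserves large cardinals* if it preserves every supercompact cardinal, every extendible cardinal, and Vopěnka's Principle if that holds.

**Theorem 1.** In ZFC there is a definable class forcing that preserves large cardinals and forces $\mathrm{ZFC}+\mathrm{(P)}$.

So "(P) and there is a supercompact cardinal" is equiconsistent with a supercompact cardinal. This answers Väänänen's question.

**Theorem 2.** Suppose there is a proper class of inaccessible cardinals. Then there is a definable class forcing that preserves large cardinals and forces $\mathrm{ZFC}+\mathrm{(P)}+\mathrm{(R)}$. In the extension, every cardinal-correct transitive set model of ZFC is of the form $V_\theta$.

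So (R) is consistent with a supercompact cardinal, relative to a supercompact cardinal and a proper class of inaccessibles. This answers Question 4 of [14] from a slightly stronger hypothesis than the one stated there. For an extendible cardinal or Vopěnka's Principle the extra hypothesis is automatic, and we get equiconsistency.

**Theorem 3.** Let $\psi$ be a $\Sigma_2$ sentence.

1. If $\mathrm{ZFC}+\psi$ is consistent, then so is $\mathrm{ZFC}+\psi+\mathrm{(P)}$. Thus $\mathrm{ZFC}+\mathrm{(P)}$ is $\Pi_2$-conservative over ZFC.
2. If $\mathrm{ZFC}+\psi+{}$"there is a proper class of inaccessibles" is consistent, then so is $\mathrm{ZFC}+\psi+\mathrm{(P)}+\mathrm{(R)}$.

This covers every large cardinal axiom that is witnessed in a rank $V_\alpha$, such as a huge cardinal or a nontrivial elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$. In particular it answers Schlutzenberg's question, with no increase in consistency strength.

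**Theorem 4.** Suppose there is a proper class of inaccessible cardinals. Then there is a definable class forcing that preserves large cardinals and forces $\mathrm{ZFC}+\mathrm{GCH}+\mathrm{(P)}$.

Adding a Cohen real destroys (R), and by [12] it destroys (P). So both statements are independent of the large cardinal axioms above, granted the consistency of the relevant hypotheses.

### Method

We code every set by a class of bits. Each bit is represented by a pair of cardinals, and GCH fails at exactly one member of the pair. A failure of GCH has a $\Sigma_1(\mathrm{Card})$ certificate, so both values of a bit can be certified. This gives (P).

For (R), an arbitrary cardinal-correct model must contain these certificates. We arrange this by a Lévy collapse just above each failure of GCH.

Coding into the continuum function goes back to McAloon [8], and Menas [9] combined it with supercompactness. The generic choice of bits and the use of dense sets of master conditions follow Brooke-Taylor [2, 3]. Lemma 5 adapts Silver's argument about Kurepa trees [11]. The minimization in Section 7 was suggested by one in [10]. For a local relative of (R) under forcing axioms, see Caicedo and Veličković [4].

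### Conventions

A poset is *$\kappa$-directed closed* if every directed subset of size less than $\kappa$ has a lower bound. For regular $\kappa$, the posets $\mathrm{Add}(\kappa,\mu)$ and $\mathrm{Col}(\kappa,{<}\Lambda)$ are $\kappa$-directed closed. If $\kappa^{<\kappa}=\kappa$, then $\mathrm{Add}(\kappa,\mu)$ preserves cardinals.

We identify $\mathrm{Add}(\kappa,1)$ with ${}^{<\kappa}2$, ordered by end-extension. If $\kappa=\nu^+$, it forces $2^\nu=\kappa$.

Class generics meet all definable dense classes. We write $V[G]_\rho$ for the rank $V_\rho$ of $V[G]$. Standard facts on iterations and on lifting embeddings can be found in [5].

## 2. Making a failure of GCH visible to inner models

For a family of sets $\mathcal F$, write $\mathcal F{\restriction}b=\{y\cap b:y\in\mathcal F\}$. For infinite cardinals $\sigma<\kappa$, let $T(\sigma,\kappa)$ be the following statement.

> For every $\mathcal F\subseteq\mathcal P(\kappa)$ with $|\mathcal F|>\kappa$, there is $b\subseteq\kappa$ such that $|b|\le\sigma$ and $|\mathcal F{\restriction}b|\ge\kappa$.

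**Lemma 5.** Suppose that $2^{<\sigma}=\sigma$, that $\kappa=2^\sigma$ is regular, and that $\Lambda>\kappa$ is inaccessible. Let $H\subseteq\mathrm{Col}(\kappa,{<}\Lambda)$ be generic. Then $T(\sigma,\kappa)$ holds in every outer model $N\models \mathrm{ZFC}$ of $V[H]$ that has the same subsets of $\kappa$ as $V[H]$.

*Proof.* The models $V$ and $N$ have the same subsets of $\kappa$ of size at most $\sigma$, and $\kappa$ remains a cardinal in $N$. Given $\mathcal F\in N$ as in the statement, let
$$R=\{(b,t): b\in[\kappa]^{\le\sigma},\ t\in\mathcal F{\restriction}b\}.$$
This is a subset of a ground model set of size $\kappa^\sigma=\kappa$, so $R\in V[H]$. By the $\Lambda$-chain condition, $R$ belongs to $W=V[H{\restriction}\beta]$ for some $\beta<\Lambda$.

Since $\Lambda$ is inaccessible in $W$, the set $\mathcal P(\kappa)\cap W$ has size $\kappa$ in $V[H]$. Choose $y\in\mathcal F\setminus W$. Then $y\in V[H]$, and $V[H]$ is an extension of $W$ by $\kappa$-closed forcing.

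Work in $W$. Take a name $\dot y$ and a condition $p$ forcing that $\dot y$ is a new subset of $\kappa$ and that $(b,\dot y\cap b)\in R$ for all $b\in[\kappa]^{\le\sigma}$.

Build conditions $p_s\le p$ and ordinals $\xi_s<\kappa$ for $s\in{}^{<\sigma}2$, starting with $p_\varnothing=p$. Given $p_s$, choose $\xi_s$ such that $p_s$ does not decide "$\xi_s\in\dot y$". This is possible because $\dot y$ is forced to be new. Let $p_{s^\frown0},p_{s^\frown1}\le p_s$ decide the statement in opposite ways. At limit levels take lower bounds.

The set $b=\{\xi_s:s\in{}^{<\sigma}2\}$ has size at most $\sigma$. For each $z\in{}^\sigma2$, closure gives a condition below all $p_{z\restriction i}$, $i<\sigma$, that decides $\dot y\cap b$ to be some set $t_z$. Then $(b,t_z)\in R$. If $z\ne z'$ and $s$ is their longest common initial segment, then $t_z$ and $t_{z'}$ differ at $\xi_s$. So $\mathcal F{\restriction}b$ has at least $2^\sigma=\kappa$ elements. ∎

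**Lemma 6.** Assume $T(\sigma,\sigma^{++})$. If $M$ is cardinal-correct and $\sigma\in M$, then $M\models 2^\sigma\ge\sigma^{++}$.

*Proof.* Let $\kappa=\sigma^{++}$ and $\mathcal F=\mathcal P(\kappa)\cap M$. Since $M$ computes $\kappa^+$ correctly, $|\mathcal F|>\kappa$. Take $b$ as in $T(\sigma,\kappa)$.

The set $b$ is bounded in $\kappa$, so there is $f:\sigma^+\to\kappa$ in $M$ whose range contains $b$. By the regularity of $\sigma^+$, there is $\xi<\sigma^+$ with $b\subseteq c:=f[\xi]$. Then $c\in M$ and $M\models|c|\le\sigma$. In $V$ we have
$$|\mathcal P(c)\cap M|=|\mathcal F{\restriction}c|\ge|\mathcal F{\restriction}b|\ge\kappa .$$
Hence $M$ cannot satisfy $2^\sigma=\sigma^+$. ∎

The next lemma is needed only for Theorem 4. It uses a form of Stewart's forcing for adding a Kurepa tree. A *Kurepa family* on a successor cardinal $\kappa$ is a family $\mathcal F\subseteq\mathcal P(\kappa)$ such that $|\mathcal F|>\kappa$ and $|\mathcal F{\restriction}\xi|<\kappa$ for all $\xi<\kappa$.

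**Lemma 7.** Let $\kappa$ be a successor cardinal with $\kappa^{<\kappa}=\kappa$. There is a $\kappa$-directed closed, cardinal-preserving poset $\mathbb K(\kappa)$ that adds a Kurepa family on $\kappa$.

*Proof.* A condition is a triple $(\gamma,t,f)$ such that:

- $\gamma<\kappa$ and $t=\langle t_\xi:\xi<\gamma\rangle$, where $t_\xi\subseteq\mathcal P(\xi)$ and $|t_\xi|<\kappa$;
- $f$ is a partial function from $\kappa^+$ to $\mathcal P(\gamma)$, with $|f|<\kappa$ and $0\in\operatorname{dom}f$;
- $f(\beta)\cap\xi\in t_\xi$ for all $\beta\in\operatorname{dom}f$ and $\xi<\gamma$.

A stronger condition end-extends $t$ and the characteristic function of each $f(\beta)$, and it may enlarge $\operatorname{dom}f$. The coordinatewise union of a directed set of fewer than $\kappa$ conditions is a lower bound for that set.

Two conditions with the same $(\gamma,t)$ are compatible if their functions $f$ agree on their common domain. So the $\Delta$-system lemma gives the $\kappa^+$-chain condition.

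Any $\beta$ can be added to $\operatorname{dom}f$ by copying $f(0)$. The sets $f(\beta)$ can then be end-extended arbitrarily, taking their traces as the new sets $t_\xi$. So the generic yields $\kappa^+$ distinct subsets of $\kappa$ whose traces on each $\xi$ lie in $t_\xi$. ∎

## 3. The iterations

### 3.1. General properties

We use iterations $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha\in\mathrm{Ord}\rangle$ with direct limits at Mahlo cardinals and inverse limits elsewhere. A condition in $\mathbb P_\beta$ is a function $p$ such that:

- $\operatorname{dom}p\subseteq\beta$, and $\operatorname{dom}p\cap\gamma$ is bounded in $\gamma$ for every Mahlo $\gamma$;
- $\Vdash_\xi p(\xi)\in\dot{\mathbb Q}_\xi$ for each $\xi\in\operatorname{dom}p$.

The names $p(\xi)$ are taken from the least rank that contains every such name up to forced equality. We put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q{\restriction}\xi\Vdash q(\xi)\le p(\xi)$ for all $\xi\in\operatorname{dom}p$. Let $\mathbb P=\bigcup_\alpha\mathbb P_\alpha$, and for a generic $G$ let $G_\alpha=G\cap\mathbb P_\alpha$.

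All our iterations satisfy the following two conditions.

- **(a)** $\mathbb P_\alpha$ forces that $\dot{\mathbb Q}_\alpha$ is $\aleph_{\alpha+1}$-directed closed, where $\aleph_{\alpha+1}$ is computed in $V[G_\alpha]$.
- **(b)** $\mathbb P_\alpha\in V_\gamma$ whenever $\alpha<\gamma$ and $\gamma$ is Mahlo.

Let $\mathbb P_{\alpha,\beta}$ consist of the conditions with domain contained in $[\alpha,\beta)$. In $V[G_\alpha]$, order it by putting $q\le p$ if $r\cup q\le r\cup p$ for some $r\in G_\alpha$. This is the usual quotient forcing that leads from $V[G_\alpha]$ to $V[G_\beta]$.

**Lemma 8.** Let $\dot D$ be a $\mathbb P_\alpha$-name for a directed subset of $\mathbb P_{\alpha,\beta}$ of size at most $\aleph_\alpha^{V[G_\alpha]}$. Then some $q\in\mathbb P_{\alpha,\beta}$ is forced by $\mathbb P_\alpha$ to be a lower bound of $\dot D$.

*Proof.* We argue by induction on $\beta$. Let $\mu=(|\mathbb P_\alpha|+\aleph_0)^{+\alpha+1}$, computed in $V$. It is forced that $\aleph_\alpha\le\mu$. Hence at most $\mu$ elements of $\mathbb P_{\alpha,\beta}$ are forced into $\dot D$ by some condition. Let $S$ be the union of their domains. By (b), $\mu$ is below every Mahlo cardinal above $\alpha$, so $S$ is a permitted domain.

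For $\xi\in S$, let $q(\xi)$ name a lower bound of
$$D_\xi=\{p(\xi)^{G_\xi}:p\in D,\ \xi\in\operatorname{dom}p\}$$
if there is one, and the trivial condition otherwise. We check by induction on $\xi\in[\alpha,\beta]$ that
$$r\Vdash_\alpha p\in\dot D\quad\Longrightarrow\quad r\cup q{\restriction}\xi\le r\cup p{\restriction}\xi .$$

Limit steps and coordinates outside $S$ are immediate. Suppose the implication holds at $\xi\in S$, and let $G_\xi$ contain $q{\restriction}\xi$. Then $p{\restriction}\xi\in G_\xi$ for all $p\in D$. Since $D$ is directed, it follows that $D_\xi$ is directed.

By the lemma for $\xi<\beta$, the models $V[G_\alpha]$ and $V[G_\xi]$ have the same $\aleph_\alpha$. So $|D_\xi|\le\aleph_\xi$ in $V[G_\xi]$. By (a), $q(\xi)^{G_\xi}$ is a lower bound of $D_\xi$. This gives the implication at $\xi+1$. ∎

Thus the tails of $\mathbb P$ are increasingly closed. By the standard theory of such iterations [6, Ch. 2], $\mathbb P$ forces ZFC, its forcing relation is definable for each formula, and $V[G]=\bigcup_\alpha V[G_\alpha]$. We record two further consequences.

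**(F1)** $V[G]$ has no new $\aleph_\alpha$-sequences of elements of $V[G_\alpha]$. The two models have the same cardinals up to and including $\aleph_{\alpha+1}$.

**(F2)** If $\Vdash_\eta|V_\rho|\le\aleph_\eta$, then $V[G]_{\rho+1}=V[G_\eta]_{\rho+1}$. For each $\rho$, this hypothesis holds for all sufficiently large $\eta$.

The first assertion of (F2) follows from (F1). The second follows by induction on $\rho$. The induction hypothesis gives a stage after which $V_\rho$ no longer changes. Its possible sizes at that stage are bounded by an ordinal, and $\aleph_\eta\ge\eta$ always holds.

### 3.2. Three versions

Fix a starting point $\Omega$ that is either $0$ or a beth fixed point. The iteration is trivial below $\Omega$. The remaining stages are the ordinals $\omega\cdot\zeta+n$ with $\zeta\ge\Omega$ and $n<\omega$. Write
$$\nu_\zeta=\aleph_{\omega\cdot\zeta},\qquad \sigma_{\zeta,l}=\aleph_{\omega\cdot\zeta+l+1}\quad(l<2).$$

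For $\xi\ge\Omega$, stage $\omega\cdot\xi$ will always begin with $\mathrm{Add}(\nu_\xi^+,1)$. Call its generic function $a_\xi:\nu_\xi^+\to2$. For $\zeta\ge\Omega$ define the bit
$$d(\zeta)=\begin{cases}a_\xi(\zeta)&\text{if }\xi\ge\Omega\text{ and }\nu_\xi<\zeta<\nu_\xi^+,\\[2pt]0&\text{if there is no such }\xi.\end{cases}$$
There is at most one such $\xi$, and it satisfies $\xi\le\nu_\xi<\zeta$. By Lemma 8, $\nu_\xi$ and $\nu_\xi^+$ do not change from stage $\omega\cdot\xi$ on. So $d(\zeta)$ is determined by $G_{\omega\cdot\zeta}$, and we may use it to define the stages $\omega\cdot\zeta+n$.

At stage $\alpha=\omega\cdot\zeta+n$, work in $V[G_\alpha]$ and put
$$k=d(\zeta),\qquad\kappa=\aleph_{\alpha+1},\qquad\mathbb A=\mathrm{Add}(\kappa,1).$$
Versions II and III assume a proper class of inaccessibles. In them, $\mathbb L=\mathrm{Col}(\kappa,{<}\Lambda)$, where $\Lambda$ is the least inaccessible above $\kappa$. Second factors below are computed in the extension by $\mathbb A$.

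- **Version I.** If $n=k$, force with $\mathbb A*\mathrm{Add}(\kappa,\kappa^{++})$. If $n=k+1$, force trivially. Otherwise force with $\mathbb A$.
- **Version II.** As in Version I, except that for $n=k+2$ we force with $\mathbb A*\mathbb L$.
- **Version III** (only for $\Omega=0$). If $n=k$, force with $\mathbb A*\mathbb K(\kappa)$. If $n=1-k$, force with $\mathbb A*\mathbb L$. Otherwise force with $\mathbb A$.

In each version the stage with $n=0$ begins with $\mathbb A$, as promised. Condition (a) is clear. Condition (b) follows by induction, because a Mahlo cardinal is an inaccessible limit of inaccessibles.

The definitions are *local* in the following sense. If $\lambda>\Omega$ is a beth fixed point and the recursion up to $\eta$ can be completed inside $V_\lambda$, then its result is the true $\mathbb P_\eta$. Indeed, $V_\lambda[G_\alpha]=V[G_\alpha]_\lambda$ whenever $\mathbb P_\alpha\in V_\lambda$, and such a rank computes the posets above correctly. For each $\eta$, the recursion can be completed in all sufficiently large such $V_\lambda$.

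### 3.3. What is coded

In Versions I and II, let $C(\sigma)$ be the statement $2^\sigma\ge\sigma^{++}$. In Version III, let $C(\sigma)$ say that there is a Kurepa family on $\sigma$.

**Lemma 9.** The following hold in $V[G]$.

1. If $\xi\ge\Omega$ and $z\subseteq\nu_\xi$, then for some $\beta\in(\nu_\xi,\nu_\xi^+)$ we have $z=\{i<\nu_\xi:d(\beta+i)=1\}$.
2. If $\zeta\ge\Omega$ and $l<2$, then $C(\sigma_{\zeta,l})$ holds if and only if $l=d(\zeta)$.
3. In Version II, $T(\sigma,\sigma^{++})$ holds for each $\sigma=\sigma_{\zeta,d(\zeta)}$ with $\zeta\ge\Omega$.
4. In Version III, GCH holds.

*Proof.* By (F1), the set $z$ in (1) lies in $V[G_{\omega\cdot\xi}]$. Any condition in $\mathrm{Add}(\nu_\xi^+,1)$ can be extended to some length $\beta>\nu_\xi$ and then continued by the characteristic function of $z$. Genericity gives (1).

Next, by (F1) and the effect of $\mathbb A$, we have:
$$\text{if stage }\alpha\text{ begins with }\mathbb A,\text{ then }V[G]\models2^{\aleph_\alpha}=\aleph_{\alpha+1}.\tag{$*$}$$
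This proves (4). For the rest, fix $\zeta\ge\Omega$ and let $k=d(\zeta)$ and $\sigma=\sigma_{\zeta,k}$.

*Versions I and II.* By $(*)$, GCH holds at $\aleph_{\omega\cdot\zeta+n}$ for every $n\ne k+1$. In particular $C(\sigma_{\zeta,1-k})$ fails.

Stage $\omega\cdot\zeta+k$ first forces $\sigma^{<\sigma}=\sigma$ and then forces $2^\sigma\ge\sigma^{++}$. The next stage is trivial. By (F1) at $\omega\cdot\zeta+k+2$, all cardinals up to $\sigma^{++}$ are preserved from then on. So $C(\sigma)$ holds in $V[G]$, which proves (2).

At stage $\omega\cdot\zeta+k+2$ we have $\kappa=\sigma^{++}$. After the factor $\mathbb A$ we have $2^{<\sigma}=\sigma$ and $2^\sigma=2^{\sigma^+}=\kappa$. Version II then forces with $\mathrm{Col}(\kappa,{<}\Lambda)$, and later stages add no subsets of $\kappa$. Lemma 5 gives (3).

*Version III.* Stage $\omega\cdot\zeta+k$ adds a Kurepa family on $\sigma$, by Lemma 7. Later stages preserve $\sigma$ and $\sigma^+$, so $C(\sigma)$ holds in $V[G]$.

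At stage $\omega\cdot\zeta+(1-k)$, write $\kappa=\sigma_{\zeta,1-k}=\mu^+$. After the factor $\mathbb A$ we have $2^{<\mu}=\mu$ and $2^\mu=\kappa$. Lemma 5 gives $T(\mu,\kappa)$ in $V[G]$. Subsets of $\kappa$ of size at most $\mu$ are bounded, so there is no Kurepa family on $\kappa$. ∎

## 4. Preservation of large cardinals

This section applies to all three versions.

Call a triple $(\lambda,\eta,\rho)$ *suitable* if $\Omega<\rho<\eta<\lambda$, $\lambda$ is a beth fixed point, and
$$V_\lambda\models\text{“}\mathbb P_\eta\text{ exists and forces }|V_\rho|\le\aleph_\eta\text{”}.$$
By locality, the quoted statement is then true in $V$. By (F2), for every $\rho>\Omega$ and $p\in\mathbb P$ there is a suitable $(\lambda,\eta,\rho)$ with $p\in\mathbb P_\eta$.

Suitability is first-order over $V_\lambda$ in the parameters $\eta,\rho,\Omega$. So it transfers in both directions along elementary embeddings between ranks that fix $\Omega$.

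**Lemma 10.** Let $(\lambda,\eta,\rho)$ be suitable. Let $j:V_\lambda\to V_{\lambda'}$ be elementary with critical point $\delta$, where $\Omega<\delta<\rho$ and $\lambda\le j(\delta)$. Then there is $m\in\mathbb P_{j(\delta),j(\eta)}$ such that, whenever $m\in G$:

1. $j[G_\eta]\subseteq G_{j(\eta)}$;
2. in $V[G]$, the map $j{\restriction}V_\rho$ extends to an elementary embedding $V[G]_\rho\to V[G]_{j(\rho)}$.

*Proof.* The triple $(\lambda',j(\eta),j(\rho))$ is suitable, and $j(\mathbb P_\eta)=\mathbb P_{j(\eta)}$. The cardinals $\delta$ and $j(\delta)$ are measurable, hence Mahlo.

Let $p\in\mathbb P_\eta$. By (b) and the support condition, $p{\restriction}\delta\in V_\delta$. So $j(p){\restriction}j(\delta)=j(p{\restriction}\delta)=p{\restriction}\delta$. Therefore
$$j(p)=(p{\restriction}\delta)\cup p^*,\qquad\text{where }p^*=j(p){\restriction}[j(\delta),j(\eta)).$$

In $V[G_{j(\delta)}]$, consider $D=\{p^*:p\in G_\eta\}$. If $q\le p$ are in $G_\eta$, then $q{\restriction}\delta$ witnesses that $q^*\le p^*$ in the quotient order. So $D$ is directed. Its size is less than $\lambda\le j(\delta)\le\aleph_{j(\delta)}$. Lemma 8 gives a condition $m\in\mathbb P_{j(\delta),j(\eta)}$ that is forced to be a lower bound of $D$.

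Suppose $m\in G$ and $p\in G_\eta$. Then $p^*\in G$ and $p{\restriction}\delta\in G$, so $j(p)\in G$. This proves (1).

By Silver's lifting criterion, $\tau^{G_\eta}\mapsto j(\tau)^{G_{j(\eta)}}$ is an elementary embedding $V_\lambda[G_\eta]\to V_{\lambda'}[G_{j(\eta)}]$ that extends $j$. It restricts to an elementary embedding $V[G_\eta]_\rho\to V[G_{j(\eta)}]_{j(\rho)}$. By suitability and (F2), these two sets are $V[G]_\rho$ and $V[G]_{j(\rho)}$. ∎

**Proposition 11.** $\mathbb P$ preserves all extendible and all supercompact cardinals above $\Omega$. It also preserves Vopěnka's Principle.

*Proof.* *Extendible cardinals.* Let $\kappa>\Omega$ be extendible, and fix $\rho>\kappa$ and $p\in\mathbb P$. Choose a suitable $(\lambda,\eta,\rho)$ with $p\in\mathbb P_\eta$. Take an elementary $j:V_\lambda\to V_{\lambda'}$ with critical point $\kappa$ and $j(\kappa)>\lambda$, and let $m$ be given by Lemma 10.

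The domains of $p$ and $m$ are disjoint, so $p\cup m$ is a condition below both. It forces that there is an elementary embedding $V[G]_\rho\to V[G]_{j(\rho)}$ with critical point $\kappa$, sending $\kappa$ to $j(\kappa)>\rho$. Since $p$ and $\rho$ were arbitrary, $\kappa$ is forced to be extendible.

*Supercompact cardinals.* By Magidor [7], $\kappa$ is supercompact if and only if for every $\lambda>\kappa$ there are $\bar\lambda<\kappa$ and an elementary $j:V_{\bar\lambda}\to V_\lambda$ that sends its critical point to $\kappa$.

One may also require a given $z\in V_\lambda$ to lie in the range of $j$. Indeed, if $i:V\to N$ witnesses that $\kappa$ is $|V_\lambda|$-supercompact, then $i{\restriction}V_\lambda\in N$ is such an embedding for $i(\kappa),i(\lambda),i(z)$, and elementarity applies.

Let $\kappa>\Omega$ be supercompact, and fix $\rho>\kappa$ and $p\in\mathbb P$. Choose a suitable $(\lambda,\eta,\rho)$ with $p\in\mathbb P_\eta$. Take $j:V_{\bar\lambda}\to V_\lambda$ as above, with critical point $\delta$, with $\Omega$ in its range, and with $j(\bar p,\bar\eta,\bar\rho)=(p,\eta,\rho)$.

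Since $\Omega<\kappa=j(\delta)$ and $\Omega$ is in the range of $j$, we have $\Omega<\delta$. Also $\delta<\bar\rho$ and $\bar\lambda<j(\delta)$. So Lemma 10 applies to $(\bar\lambda,\bar\eta,\bar\rho)$ and gives a condition $m$.

The condition $\bar p\cup m$ forces that $p=j(\bar p)\in G$. It also forces that there is an elementary embedding $V[G]_{\bar\rho}\to V[G]_\rho$ sending its critical point to $\kappa$. So $p$ does not force Magidor's criterion to fail at $\rho$. Since $p$ and $\rho$ were arbitrary, $\kappa$ remains supercompact.

*Vopěnka's Principle.* A cardinal $\kappa$ is $C^{(n)}$-extendible if its extendibility embeddings can be chosen with $V_{j(\kappa)}\prec_{\Sigma_n}V$. By Bagaria [1], Vopěnka's Principle, as a scheme, holds if and only if for every $n$ there is a proper class of $C^{(n)}$-extendible cardinals.

Fix $n$. Let $n'$ be sufficiently large, and let $\gamma>\Omega$ be Mahlo with $V_\gamma\prec_{\Sigma_{n'}}V$. The version of $\mathbb P$ defined in $V_\gamma$ is $\mathbb P_\gamma$, and $G_\gamma$ is generic for it over $V_\gamma$. By (F2) and elementarity, $V_\gamma[G_\gamma]=V[G]_\gamma$. The models $V_\gamma$ and $V$ agree on the forcing relation for $\Sigma_n$ and $\Pi_n$ formulas. Hence $V[G]_\gamma\prec_{\Sigma_n}V[G]$.

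Apply this with $\gamma=j(\kappa)$ in the argument for extendible cardinals. It shows that every $C^{(n')}$-extendible cardinal above $\Omega$ is $C^{(n)}$-extendible in $V[G]$. ∎

## 5. Defining the power set

By Collection, the $\Sigma_1(\mathrm{Card})$ relations are closed under bounded quantification. The relation $\mu=\aleph_\alpha$ is $\Sigma_1(\mathrm{Card})$: it says that $\mu\in\mathrm{Card}$ and that there is an order isomorphism from $\alpha$ onto $\mathrm{Card}\cap\mu$.

Both forms of $C(\sigma)$ are $\Sigma_1(\mathrm{Card})$. The first asserts that there is an injective $\sigma^{++}$-sequence of subsets of $\sigma$. The second asserts that there is an injective $\sigma^+$-sequence of subsets of $\sigma$ whose traces on each $\xi<\sigma$ can be enumerated in length less than $\sigma$.

Let $\Phi(x,y,\xi)$ be the following statement, in which $\nu=\aleph_{\omega\cdot\xi}$.

> There are an injection $e:x\to\nu$ and a function $c:(\nu,\nu^+)\to2$ such that
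>
> (i) $C(\sigma_{\zeta,c(\zeta)})$ holds for every $\zeta\in(\nu,\nu^+)$, and
>
> (ii) $y=\bigl\{\{u\in x:c(\beta+e(u))=1\}:\nu<\beta<\nu^+\bigr\}$.

By the preceding remarks, $\Phi$ is $\Sigma_1(\mathrm{Card})$.

**Proposition 12.** In $V[G]$, we have $y=\mathcal P(x)$ if and only if $\Phi(x,y,\xi)$ holds for some $\xi\ge\Omega$.

*Proof.* Let $\xi\ge\Omega$. By Lemma 9(2), condition (i) holds exactly when $c=d{\restriction}(\nu,\nu^+)$. For this $c$ and any injection $e:x\to\nu$, Lemma 9(1) shows that the right side of (ii) is $\mathcal P(x)$. Such an injection exists for all sufficiently large $\xi$. ∎

**Proof of Theorems 1 and 4.** Take $\Omega=0$. Use Version I for Theorem 1 and Version III for Theorem 4. By Proposition 12, the formula $\exists\xi\,\Phi(x,y,\xi)$ defines the power set without parameters. Proposition 11 gives the preservation of large cardinals. In Version III, GCH holds by Lemma 9(4). ∎

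## 6. Cardinal-correct models

**Proposition 13.** Let $G$ be generic for Version II. In $V[G]$, let $M$ be cardinal-correct with $\Omega\in M$. Then $V_\rho^M=V[G]_\rho$ for every ordinal $\rho\in M$.

*Proof.* Work in $V[G]$. For ordinals $\alpha\in M$ we have $\aleph_\alpha^M=\aleph_\alpha$. We claim that for $\zeta\in M$ with $\zeta\ge\Omega$, and for $l<2$,
$$M\models C(\sigma_{\zeta,l})\iff l=d(\zeta).$$

If $M\models C(\sigma_{\zeta,l})$, then the witness in $M$ is also a witness in $V[G]$. So $l=d(\zeta)$ by Lemma 9(2). Conversely, if $l=d(\zeta)$, then Lemma 9(3) and Lemma 6 give $M\models C(\sigma_{\zeta,l})$. This proves the claim.

By the claim and Separation in $M$, we have $d{\restriction}(\nu_\xi,\nu_\xi^+)\in M$ for every $\xi\in M$ with $\xi\ge\Omega$. By Lemma 9(1), it follows that $\mathcal P(\nu_\xi)\subseteq M$.

Every $x\in M$ is injected into some such $\nu_\xi$ by a map in $M$. So $\mathcal P(x)\subseteq M$ for every $x\in M$. The conclusion follows by induction on $\rho$. ∎

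**Proof of Theorem 2.** Use Version II with $\Omega=0$. Propositions 11 and 12 give the preservation of large cardinals and (P). By Proposition 13, a cardinal-correct inner model equals $V[G]$, and a cardinal-correct set model of height $\theta$ equals $V[G]_\theta$. ∎

## 7. Preserving an arbitrary $\Sigma_2$ statement

When $\Omega$ is a beth fixed point, the iteration leaves $V_\Omega$ unchanged. The remaining difficulty is to remove the parameter $\Omega$ from Proposition 12.

**Proof of Theorem 3.** Since $\psi$ is $\Sigma_2$, ZFC proves that $\psi$ holds if and only if $V_\alpha\models\psi$ for some beth fixed point $\alpha$. Call an ordinal $\alpha$ a *witness* if there is a set of ordinals $B$ such that
$$L[B]\models\text{“}\alpha\text{ is a beth fixed point and }V_\alpha\models\psi\text{”}.\tag{$\dagger$}$$
We need three facts about witnesses.

- If $\psi$ holds, there is a witness. Take a beth fixed point $\alpha$ with $V_\alpha\models\psi$, and let $B$ code $V_\alpha$.
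- Being a witness is upward absolute to outer models.
- Being a witness is $\Sigma_1(\mathrm{Card})$. For an uncountable cardinal $\mu>\max(\alpha,\sup B)$, condensation gives $L_\mu[B]=(H_\mu)^{L[B]}$. So $(\dagger)$ holds if and only if, for some such $\mu$, the set $L_\mu[B]$ satisfies "$\alpha>\omega$, and $V_\alpha$ exists, is equinumerous with $\alpha$, and satisfies $\psi$".

Start in $V\models\mathrm{ZFC}+\psi$. Let $\Omega$ be the least ordinal that some condition in some set forcing forces to be a witness. Pass to such a set-generic extension $V'$, choose $B\in V'$ satisfying $(\dagger)$ for $\Omega$, and let $W=L[B]$.

Let $G$ be generic over $W$ for Version I, as defined in $W$ with starting point $\Omega$. By (F1), $W[G]_\Omega=W_\Omega$, and $\Omega$ remains a beth fixed point. So $W[G]\models\psi$.

We claim that $\Omega$ is the least witness in $W[G]$. It is a witness because $B\in W[G]$. Suppose that some $\alpha<\Omega$ were a witness in $W[G]$, by means of a set $B'$. Then $B'\in W[G_\beta]$ for some $\beta$. So some $p\in\mathbb P_\beta^W$ forces over $W$ that $\alpha$ is a witness.

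Force with the same set $\mathbb P_\beta^W$ below $p$ over $V'$. The resulting filter is also generic over $W$. By upward absoluteness, $\alpha$ is then a witness in a set-generic extension of $V$. This contradicts the choice of $\Omega$ and proves the claim.

By Proposition 12, $W[G]$ therefore satisfies
$$y=\mathcal P(x)\iff\exists\alpha\,\exists\xi\,\bigl(\alpha\text{ is a witness}\ \wedge\ \alpha\le\xi\ \wedge\ \Phi(x,y,\xi)\bigr).$$
The right side is $\Sigma_1(\mathrm{Card})$ and has no parameters. This proves part (1).

For part (2), a proper class of inaccessibles in $V$ yields one in $V'$, and hence one in $W$. Use Version II in place of Version I. The same argument gives $\psi$ and (P). Every inner model contains $\Omega$, so Proposition 13 gives (R). ∎

## 8. What remains open

I do not know whether the proper class of inaccessibles can be dropped from Theorems 2 and 4. I also do not know whether (R) is consistent with GCH together with a supercompact cardinal. The proofs use forcing, so they do not decide whether (P) holds in the mouse $M_2$ itself, which is another question of [10].
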